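\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Zf}{\mathcal{Z}^{\mathrm{f}}}
\newcommand{\hf}{h^{\mathrm{f}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Jf}{\mathcal{J}^{\mathrm{f}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
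\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Space-time large deviations and joint Lyapunov exponents of the half-line SHE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a long-time large deviation principle for the logarithm of the Green's function of the half-line stochastic heat equation (SHE), viewed as a random function of all four of its arguments. It holds for every real Robin parameter. The rate function is the sum of an explicit bulk cost, carried by countably many paths, and an explicit cost at the wall. We deduce a closed formula for the joint Lyapunov exponents of all positive real orders, and a space-time large deviation principle for the half-line KPZ equation with general, possibly random, initial data. We also compute the upper tail rate between two points away from the wall. This rate is in general not convex, so it is not the Legendre transform of the Lyapunov exponents.
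\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the half-line SHE with Robin parameter $A\in\R$,
\begin{equation*}
\begin{cases}
\partial_t \ZZ=\frac12\partial_{xx}\ZZ+\ZZ\,\xi, & x>0,\\
\partial_x\ZZ=A\ZZ, & x=0,
\end{cases}
\end{equation*}
driven by a space-time white noise $\xi$. Its logarithm is the Hopf--Cole solution of the half-line KPZ equation with Neumann parameter $A$ \cite{CS18,Par19}. We write $\ZZ(s,y;t,x)$ for the Green's function, that is, the mild solution at $(t,x)$ started at time $s$ from a Dirac mass at $y$. It is jointly continuous and positive, and it satisfies the Chapman--Kolmogorov identity; see \cite{GT24} and \cite[Lemma 2.3]{DHT26}.

The Green's function is the partition function of a directed polymer that interacts with a wall at $x=0$. Throughout, we put
\[ u=A+\tfrac12 . \]
The depinning transition takes place at $u=0$, and $u<0$ is the bound phase \cite{IMS22}. At the critical value $u=0$, Lin \cite{Lin21} proved that for all $p,s>0$,
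\begin{equation}\label{eq:Lin}
\lim_{t\to\infty}\frac1t\log\E\big[\ZZ(0,0;2t,0)^pe^{\frac{pt}{12}}\big]=\frac{p^3}{3},\qquad
\lim_{t\to\infty}\frac1t\log\PP\Big(\log\ZZ(0,0;2t,0)+\frac t{12}>st\Big)=-\frac23s^{\frac32}.
\end{equation}
These limits describe a single value of the Green's function. We determine the large deviation principle (LDP) at the same speed for the whole function, and for every $A$. It governs any number of times, positions and initial conditions at once, and it identifies the mechanism that produces a given deviation.

\subsection{Main result and proof idea}
Let $\Delta=\{\ba=(s,y;t,x):0\le s<t\le1,\ x,y\ge0\}$, and give $C(\Delta)$ the topology of locally uniform convergence. For real $N\ge1$, set
\begin{equation}\label{eq:hN}
h_N(\ba)=\frac1N\log\ZZ(Ns,Ny;Nt,Nx)+\frac{t-s}{24},\qquad d(\ba)=-\frac{(x-y)^2}{2(t-s)} .
\end{equation}
All LDPs below have speed $N$, and all limits in $N$ are as $N\to\infty$.

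For $v\in(-\infty,\infty]$, put $\Phi_v(\rho)=\infty$ if $\rho<0$. If $\rho=w^2/2$ with $w\ge0$, put
\begin{equation}\label{eq:Phi}
\Phi_v(\rho)=\begin{cases}\frac23w^3,& w\le v,\\[2pt] \frac16(w+v)^2(2w-v),& w>v.\end{cases}
\end{equation}
In particular $\Phi_\infty(\rho)=\frac{4\sqrt2}{3}\rho^{3/2}$. Since $\Phi_v'(\rho)=w+\min(w,v)$, the function $\Phi_v$ is strictly convex on $\Rp$. Its only zero is $\rho^*_v=\frac12v_-^2$, where $v_-=\max(-v,0)$. Its nondecreasing part $\Phi_v^+(\rho)=\Phi_v(\rho\vee\rho_v^*)$ is convex, and $\Phi^+_v\le\Phi_v\wedge\Phi_\infty$. The Legendre transform of $\Phi_v$ is
\begin{equation}\label{eq:Lambda}
\Lambda_v(p)=\frac{p^3}{24}+\frac p2\Big(\frac p2-v\Big)_+^2\quad(p\ge0),\qquad
\Lambda_v(p)=\frac{(p+v_-)_+^3-v_-^3}{6}\quad(p<0).
\end{equation}

\begin{defin}
A \emph{path} is an $H^1$ function from a compact subinterval of $[0,1]$ to $\Rp$. A \emph{potential} is a Borel function $V:[0,1]\times\Rp\to\Rp$ that vanishes outside the graphs of countably many paths and has finite \emph{cost}
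\begin{equation}\label{eq:cost}
\cS(V)=\int_0^1\Phi_u\big(V(t,0)\big)\,dt+\int_0^1\sum_{x>0}\Phi_\infty\big(V(t,x)\big)\,dt .
\end{equation}
We call the second integral the \emph{bulk cost}. To $V$ we associate the function
\begin{equation}\label{eq:eV}
e_V(s,y;t,x)=\sup_{\gamma(s)=y,\ \gamma(t)=x}\ \int_s^t\Big(V(\tau,\gamma(\tau))-\frac12\dot\gamma(\tau)^2\Big)d\tau .
\end{equation}
A path that attains the supremum is a \emph{geodesic}.
\end{defin}

By Lemma \ref{lem:pot}, $e_V$ determines $V(t,\cdot)$ for almost every $t$. Hence it determines $\cS(V)$.

\begin{theorem}[Space-time LDP]\label{thm:main}
Let $A\in\R$. Every $e_V$ is continuous, and $h_N$ satisfies the LDP in $C(\Delta)$ with the good rate function
\[
\II(e)=\begin{cases}\cS(V),&\text{if $e=e_V$ for a potential $V$},\\ \infty,&\text{otherwise.}\end{cases}
\]
Moreover, for all $\ba_1,\dots,\ba_n\in\Delta$ and $p_1,\dots,p_n\in\R$,
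\begin{equation}\label{eq:Varadhan}
\lim\frac1N\log\E\Big[\exp\Big(N\sum_jp_jh_N(\ba_j)\Big)\Big]=\sup_V\Big\{\sum_jp_je_V(\ba_j)-\cS(V)\Big\}.
\end{equation}
\end{theorem}

The typical behavior corresponds to $V=\rho_u^*\one_{\{x=0\}}$. When $u<0$, the wall can be made less attractive at a finite cost, so the theorem also describes downward deviations. Next we solve several of the resulting variational problems.

\begin{theorem}[Lyapunov exponents and tails]\label{thm:explicit}
Let $A\in\R$.
\begin{enumerate}[leftmargin=22pt,label=(\roman*)]
\item For $0\le x_1<\dots<x_n$ and real $p_1,\dots,p_n>0$,
\[
\lim\frac1N\log\E\Big[\prod_{j=1}^n\big(\ZZ(0,0;N,Nx_j)e^{\frac N{24}}\big)^{p_j}\Big]
=\min_c\sum_{j=1}^n\Big(\frac{p_j^3}{24}+\frac{p_jc_j^2}{2}-p_jc_jx_j\Big).
\]
The minimum is over $c\in\R^n$ with $c_1\ge\frac{p_1}2-u$ and $c_{j+1}-c_j\ge\frac{p_j+p_{j+1}}2$ for $j<n$.

\item Let $x,y\ge0$ and $\sigma=x+y$. For $p>0$, the quantity $\frac1N\log\E[e^{pNh_N(0,y;1,x)}]$ converges to
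\[
\Lambda(p;y,x)=\max\Big\{\Lambda_\infty(p)-\frac{p(x-y)^2}2,\ \Lambda_{u+\sigma}(p)-\frac{p\sigma^2}2\Big\}.
\]
For every $a\in\R$,
\begin{equation}\label{eq:tail}
-\lim\frac1N\log\PP\big(h_N(0,y;1,x)\ge a\big)=\min\Big\{\Phi^+_\infty\Big(a+\frac{(x-y)^2}2\Big),\ \Phi^+_{u+\sigma}\Big(a+\frac{\sigma^2}2\Big)\Big\}.
\end{equation}

\item The variable $h_N(0,0;1,0)$ satisfies the LDP with rate $\Phi_u$, and $\frac1N\log\E[e^{pNh_N(0,0;1,0)}]\to\Lambda_u(p)$ for all $p\in\R$. Condition it to be at least $\rho$, where $\rho>\rho^*_u$, or at most $\rho$, where $0<\rho<\rho_u^*$. Then $h_N$ converges in probability in $C(\Delta)$ to $e_V$ with $V=\rho\one_{\{x=0\}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The limits \eqref{eq:Lin} are the case $u=x=y=0$, $N=2t$ of (ii).

Suppose instead that $x,y>0$ and that $p_c=2u+2(\sqrt x+\sqrt y)^2$ is positive. Then $\Lambda(\cdot\,;y,x)$ has a corner at $p_c$, where the optimal path jumps from the straight line to a detour along the wall. Its Legendre transform therefore has a linear piece of positive slope. The right side of \eqref{eq:tail} has no such piece, so the tail is not given by the Legendre transform.
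\end{remark}

Now let $f_N$ be random elements of $C(\Rp)$, independent of $\xi$. We assume that they satisfy an LDP with a good rate function $\II_0$, and that
\begin{equation}\label{eq:growth}
\limsup\frac1N\log\E\big[e^{kN\bar f_N}\big]<\infty\ \text{ for all }k>0,\qquad\text{where }\bar f_N=\sup_{y\ge0}\Big(f_N(y)-\frac{y^2}4\Big).
\end{equation}
The KPZ equation started from $Nf_N(\cdot/N)$ is $\mathcal H(t,x)=\log\int_0^\infty\ZZ(0,y;t,x)e^{Nf_N(y/N)}dy$. Our assumptions allow Brownian data with any drift. They also allow deterministic $f_N\le C(1+y)$ that converge locally uniformly, such as flat data.

\begin{theorem}[General initial data]\label{thm:data}
Let $A\in\R$. The field $H_N(t,x)=\frac1N\mathcal H(Nt,Nx)+\frac t{24}$ satisfies the LDP in $C((0,1]\times\Rp)$ with the good rate function
\[
H\mapsto\inf\Big\{\II_0(f)+\cS(V):\ H(t,x)=\sup_{y\ge0}\big(f(y)+e_V(0,y;t,x)\big)\text{ for all }t,x\Big\}.
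\]
For $p>0$ and $x\geq 0$, we have $\lim\frac1N\log\E[e^{pNH_N(1,x)}]=\sup_{f,y}\{pf(y)-\II_0(f)+\Lambda(p;y,x)\}$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{thm:main}. Rough moment bounds give exponential tightness, and hence an LDP along subsequences. To identify the rate, we cut time into thin slabs. A polymer that crosses a thin slab stays close to a straight segment, so well separated polymers are independent up to a negligible error. Those away from the wall have the known full-line rate $\Phi_\infty$. At the wall we leave the endpoint free, because the resulting point-to-line partition function can be compared exactly with the full line. This gives the rate $\Phi_u$.

A free endpoint could collect height from the bulk, and that height would then be charged to the wall. We therefore control the bulk first, and use the finiteness of its cost to show that this effect vanishes with the width of the slabs. A second difficulty is that $\Phi_u$ is not monotone when $u<0$. For this reason we prescribe exact values in the lower bound, rather than inequalities, and show that only one potential realizes them at minimal cost.

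\subsection{Previous results}
\subsubsection{Full-line KPZ equation/SHE}
Das and Tsai \cite{DT21} found the positive real Lyapunov exponents and the one-point upper tail for the narrow wedge. Ghosal and Lin \cite{GL23} treated general initial data. The lower tail has speed $N^2$ \cite{CG20,Tsa22}. Multi-point moments and upper tails were studied in \cite{GH22,Lin23,Tsa23,LT23}. Without its constraint on $c_1$, the formula in Theorem \ref{thm:explicit}(i) has the form found in \cite{Lin23} for integer moments. The coalescing particles in its proof are adapted from \cite{Lin23,Tsa23}.

The closest result at the level of fields is the LDP of Das, Dauvergne and Vir\'ag \cite{DDV24} for the full-space directed landscape; see \cite{Aga25} for last passage percolation. Up to normalization, our bulk cost is their rate function. It is related to the Jensen--Varadhan functional, as discussed in \cite{DT24}. The use of path lengths and of densities planted on disjoint paths in Sections \ref{sec:upper} and \ref{sec:lower} is modeled on \cite{DDV24}. We prove all the geometric statements that we need.

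\subsubsection{Half-line KPZ equation/SHE}
The proof of \eqref{eq:Lin} in \cite{Lin21} rests on the GOE formula of \cite{BBCW18,Par19}, which is specific to $u=0$ and to endpoints at the wall. That paper asks for the upper tail at other values of $A$. Pfaffian formulas at the wall for all $A$ were later obtained in \cite{IMS22}. The ground states that govern integer moments were computed by Bethe ansatz in \cite{DKLT20}. For the open exclusion process, a boundary cost in the space-time large deviations was proposed by Bodineau and Derrida \cite{BD06}.

The one exact half-line identity that we use is due to Das and Serio \cite{DS25}. It is the continuum limit of an identity of Barraquand and Wang \cite{BW23}; see also \cite{BLD21}. The competition in Theorem \ref{thm:explicit}(ii), between paths that avoid the wall and paths that touch it, was studied for typical fluctuations by Das, He and Tao \cite{DHT26}. We know of no earlier LDP for the half-line equation at the level of fields.

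\medskip\noindent\textbf{Outline.}
Section \ref{sec:overview} reduces Theorem \ref{thm:main} to four propositions, which are proved in Sections \ref{sec:tight}--\ref{sec:lower}. Theorems \ref{thm:explicit} and \ref{thm:data} are derived in Section \ref{sec:app}. The two appendices contain elementary facts on potentials and the moment estimates.

\section{Proof of Theorem \ref{thm:main}: A detailed overview}\label{sec:overview}
Constants $C$ may depend on $A$ and may change from line to line. We write $\|\cdot\|_k$ for the norm of $L^k(\PP)$ and $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$.

Events $E_N$ are called \emph{$M$-negligible} if $\limsup\frac1N\log\PP(E_N)\le-M$. We write $U_N\approx_MU_N'$ if $\{|U_N-U_N'|>\eps\}$ is $M$-negligible for every $\eps>0$. Suppose that two sequences satisfy LDPs with rates $\Psi$ and $\Psi'$, and are linked by finitely many relations $\approx_M$ and equalities in law. Comparing probabilities of small balls gives
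\begin{equation}\label{eq:equiv}
\Psi\wedge M=\Psi'\wedge M .
\end{equation}

Extend $\xi$ to a white noise on $\R^2$. Let $\Zf$ be the Green's function of the SHE on $\R$, and define $\hf_N$ from it as in \eqref{eq:hN}, now with $x,y\in\R$. We use two results from the literature.

\begin{theorem}[\cite{ACQ11,DT21,CG20,Tsa22}]\label{thm:full}
The law of $\Zf(s,y;t,x)/g_{t-s}(x-y)$ depends only on $t-s$. For every $\rho>0$,
\[
\lim\tfrac1N\log\PP\big(\hf_N(0,0;1,0)\ge\rho\big)=-\Phi_\infty(\rho),\qquad
\lim\tfrac1N\log\PP\big(\hf_N(0,0;1,0)\le-\rho\big)=-\infty .
\]
\end{theorem}

Since $\Phi_\infty$ is continuous and strictly increasing on $\Rp$, it follows that $(\hf_N-d)(\ba)$ satisfies the LDP with rate $\delta\,\Phi_\infty(\cdot/\delta)$, where $\delta=t-s$.

\begin{theorem}[{\cite[Proposition 1.3]{DS25}}]\label{thm:DS}
Let $B$ be a standard Brownian motion independent of $\xi$. For $A\in\R$ and $t\geq 1$,
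\[
\int_0^\infty\ZZ(0,0;t,x)\,dx\ \overset{\mathrm{law}}{=}\ 2\int_0^\infty\Zf(0,x;t,0)\,e^{B(x)-ux}\,dx .
\]
\end{theorem}

Our first proposition collects the a priori estimates.

\begin{prop}\label{prop:tight}
The following statements hold for $h_N$, and also for $\hf_N$.
\begin{enumerate}[leftmargin=22pt,label=(\alph*)]
\item For $k\ge2$ there is $C_k$ such that $\|e^{\pm N(h_N-d)(\ba)}\|_k\le e^{C_kN(t-s)}$ whenever $t-s\ge3/N$.
\item For $M,\eps>0$ there is $K$ such that, outside an $M$-negligible event,
\begin{equation}\label{eq:apriori}
|h_N(\ba)-d(\ba)|\le\eps+K(t-s)+\tfrac2N\log(1+|x|+|y|)\quad\text{for all $\ba$ with }t-s\ge\tfrac3N .
\end{equation}
\item Along every sequence $N\to\infty$, the laws of $h_N$ are exponentially tight.
\end{enumerate}
\end{prop}

By (c) and \cite[Lemma 4.1.23]{DZ98}, every sequence has a subsequence along which $h_N$ satisfies an LDP with a good rate function. \emph{Fix such a subsequence and call its rate function $\JJ$.} We must show that $\JJ=\II$. We begin with certain finite-dimensional projections of $\JJ$.

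\begin{defin}
The \emph{chord} of $\ba$ is the linear path from $(s,y)$ to $(t,x)$. Let $r>0$. An \emph{$r$-scheme} consists of a partition $\cP$ of $[0,1]$ into finitely many intervals and, for each $I=[s,t]\in\cP$, a finite, possibly empty, set $\cA_I$ of points $(s,y;t,x)$. At each time in $I$, the chords of these points must be at distance at least $3r$ from each other and from $0$. For $e\in C(\Delta)$, let
\[
L_I(e)=\max_{0\le x\le r}e(s,0;t,x),\qquad
\Theta(e)=\Big(\big(L_I(e)\big)_{I\in\cP},\ \big((e-d)(\ba)\big)_{I\in\cP,\,\ba\in\cA_I}\Big).
\]
For a vector $\bv$ indexed like $\Theta(e)$, let
\[
\Sigma(\bv)=\sum_{I\in\cP}|I|\Big(\Phi_u\Big(\frac{v_I}{|I|}\Big)+\sum_{\ba\in\cA_I}\Phi_\infty\Big(\frac{v_\ba}{|I|}\Big)\Big).
\]
\end{defin}

\begin{prop}\label{prop:local}
For $M,r>0$ there is $\delta_0>0$ such that, for every $r$-scheme of mesh at most $\delta_0$ and every $\bv$,
\[
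\inf\{\JJ(e):\Theta(e)=\bv\}\wedge M=\Sigma(\bv)\wedge M .
\]
\end{prop}

\begin{prop}\label{prop:upper}
If $\JJ(e)<\infty$, then $e=e_V$ for a potential $V$ with $\cS(V)\le\JJ(e)$, and every $\ba\in\Delta$ has a geodesic.
\end{prop}

\begin{prop}\label{prop:lower}
For every potential $V$, we have $e_V\in C(\Delta)$ and $\JJ(e_V)\le\cS(V)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:upper} and \ref{prop:lower} give $\JJ=\II$. The rate does not depend on the subsequence, so the LDP holds for the whole family. Formula \eqref{eq:Varadhan} is Varadhan's lemma \cite[Theorem 4.3.1]{DZ98}. Its moment condition follows from Proposition \ref{prop:tight}(a) and H\"older's inequality.
\end{proof}

\section{Exponential tightness: Proof of Proposition \ref{prop:tight}}\label{sec:tight}
We recall the Feynman--Kac representation; compare \cite{BC95,GT24}. Let $\ba=(s,y;t,x)$ with $T=t-s>0$ and $x,y\in\R$. Let $X$ be a Brownian bridge from $(s,y)$ to $(t,x)$, with expectation $\bE$, and let $\ell(X)=\int\delta_0(X_\tau)d\tau$ be its local time at $0$. Take an even smooth probability density $\theta_\eps$ supported in $[-\eps,\eps]$. Define
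\[
\varphi_X(\tau,z)=\one_{\{s\le\tau\le t,\ z>0\}}\big(\theta_\eps(z-X_\tau)+\theta_\eps(z+X_\tau)\big),\qquad
W^\eps_\beta(\ba)=\bE\Big[e^{-A\ell(X)}e^{\beta\xi(\varphi_X)-\frac{\beta^2}2\|\varphi_X\|^2}\Big].
\]
For independent bridges $X,X'$, put $q_\eps(X,X')=(\varphi_X,\varphi_{X'})_{L^2}$. This is the sum of the local times of $X-X'$ and $X+X'$ on their common time interval, averaged over the level against $\theta_\eps*\theta_\eps$. As $\eps\to0$, it tends to $q(X,X')=\ell(X-X')+\ell(X+X')$.

For any endpoints and any level, the local time of a standard bridge of duration $T$ satisfies
\begin{equation}\label{eq:LT}
\mathbf P(\ell>z)\le e^{-z^2/(2T)},\qquad\text{and hence}\qquad\bE[e^{\lambda\ell}]\le C_\lambda e^{C_\lambda T}\quad(\lambda\in\R).
\end{equation}
By Jensen's and H\"older's inequalities, the second bound also holds for $q_\eps$ and $q$. It follows that $W^\eps_\beta$ converges in $L^2(\PP)$ to a limit $W_\beta$, with
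\begin{equation}\label{eq:cov}
\E[W_\beta(\ba)W_\beta(\ba')]=\bE\big[e^{-A\ell(X)-A\ell(X')+\beta^2q(X,X')}\big].
\end{equation}
Write $W=W_1$. Reflected Brownian motion weighted by $e^{-A\ell}$ has the Robin heat kernel as its transition kernel. Comparing chaos expansions therefore gives
\begin{equation}\label{eq:FK}
\ZZ(s,y;t,x)=g_T(x-y)\,W(s,y;t,x)+g_T(x+y)\,W(s,y;t,-x),\qquad x,y\ge0 .
\end{equation}
Likewise $\Zf=g_T(x-y)W^{\mathrm f}$, where $W^{\mathrm f}$ is built with $A=0$ and $\varphi_X=\one_{\{s\le\tau\le t\}}\theta_\eps(z-X_\tau)$. Inserting the indicator of a set of paths in $\bE$ defines \emph{restricted} partition functions. They are nonnegative and additive in the set of paths.

The next lemma is proved in Appendix \ref{sec:moments}.

\begin{lemma}\label{lem:moments}
For $k\ge2$ there is $C_k$ such that, for every unit cube $Q\subset\{t-s\ge1\}\subset\R^4$ and every $\ba\in Q$,
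\[
\|W(\ba)^{\pm1}\|_k\le e^{C_kT},\qquad\big\|\sup\nolimits_QW^{\pm1}\big\|_k\le e^{C_kT}(1+|x|+|y|).
\]
The same bounds hold for $W^{\mathrm f}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
We treat $h_N$; the proof for $\hf_N$ is the same. By \eqref{eq:FK},
\begin{equation}\label{eq:sandwich}
W(s,y;t,x)\le\frac{\ZZ(s,y;t,x)}{g_T(x-y)}\le W(s,y;t,x)+W(s,y;t,-x),
\end{equation}
so (a) follows from Lemma \ref{lem:moments}.

For (b), cover $\{0\le s,\ s+3\le t\le N\}$ by lattice unit cubes contained in $\{t-s\ge1\}$. If such a cube $Q$ has the corner $(s,i;s+T,j)$, Markov's inequality gives
\[
\PP\Big(\sup\nolimits_QW^{\pm1}>e^{\eps N/2+C_kT}(1+|i|+|j|)^2\Big)\le e^{-k\eps N/2}(1+|i|+|j|)^{-k}.
\]
Take $k=\max(3,2M/\eps)$. The sum over all the cubes is then $O(N^2e^{-MN})$. Now \eqref{eq:sandwich} yields \eqref{eq:apriori}, because the remaining terms are $O(N^{-1}\log N)$.

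For (c), fix $M,\eps>0$ and a compact set $\Delta_n=\{\ba\in\Delta:t-s\ge\frac1n,\ x,y\le n\}$. Take $K$ from (b), and a rational $\delta\in(0,\frac1{4n})$ with $2K\delta\le\eps$. We work on the event \eqref{eq:apriori}, with $N$ large. Let $\ba,\ba'\in\Delta_n$ be rational points with $|\ba-\ba'|\le\eta\le\delta/2$. By the Chapman--Kolmogorov identity,
\[
e^{Nh_N(\ba')}=N^2\iint e^{N[h_N(s',y';s+\delta,z)+h_N(s+\delta,z;t-\delta,z')+h_N(t-\delta,z';t',x')]}\,dz\,dz' .
\]
The same identity holds for $\ba$, with the same middle term. By \eqref{eq:apriori}, there is $R=R(n,K,\eps)$ such that $\{z,z'\le R\}$ carries at least half of each integral. On that region, each outer term is within $2\eps+o(1)$ of the corresponding value of $d$. Since $d$ is locally uniformly continuous, we get $|h_N(\ba)-h_N(\ba')|\le9\eps$ for small $\eta$ and large $N$. By continuity, this extends to all $\ba,\ba'\in\Delta_n$ at distance less than $\eta$.

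The bound \eqref{eq:apriori} also controls $\sup_{\Delta_n}|h_N|$. As $M$, $\eps$ and $n$ are arbitrary, the Arzel\`a--Ascoli criterion gives (c).
\end{proof}

\section{Costs in thin slabs: Proof of Proposition \ref{prop:local}}
\subsection{The cost at the wall}
\begin{lemma}\label{lem:p2l}
The variable $Y_N=\frac1N\log\int_0^\infty\ZZ(0,0;N,x)\,dx+\frac1{24}$ satisfies the LDP with rate $\Phi_u$.
\end{lemma}

\begin{proof}
Let $F_N(x)=\hf_N(0,x;1,0)+x^2/2$ and $b_N(x)=B(Nx)/N$. By Theorem \ref{thm:DS}, we may take
\[
Y_N=\frac1N\log\Big(2N\int_0^\infty e^{NG_N(x)}dx\Big),\qquad G_N(x)=F_N(x)+b_N(x)-ux-\frac{x^2}2 .
\]
Fix $M$. Exponential tightness of $G_N$ gives $\frac1N\log\int_0^Re^{NG_N}\approx_M\max_{[0,R]}G_N$. By Theorem \ref{thm:full}, this maximum is at least $F_N(0)\ge-1$ outside an $M$-negligible event. We also have $\E[e^{NG_N(x)}]\le e^{N(1/24+(1/2-u)x-x^2/2)}$, so $\{\int_R^\infty e^{NG_N}>e^{-2N}\}$ is $M$-negligible for large $R$. Hence $Y_N\approx_M\max_{[0,R]}G_N$ for all large $R$. In particular, $Y_N$ is exponentially tight along sequences.

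Consider any subsequence along which $Y_N$ and $F_N$ satisfy LDPs, with good rates $\Psi$ and $\Jf$. By Schilder's theorem, independence and \eqref{eq:equiv}, we have $\Psi\wedge M=\Psi_R\wedge M$ for large $R$, where
\[
\Psi_R(\rho)=\inf\Big\{\Jf(F)+\frac12\int_0^R\dot b^2:\ b(0)=0,\ \max_{0\le x\le R}\Big(F(x)+b(x)-ux-\frac{x^2}2\Big)=\rho\Big\}.
\]
It suffices to show that for each $\rho$ we have $\Psi_R(\rho)=\Phi_u(\rho)$ once $R$ is large. Theorem \ref{thm:full} gives $\min\{\Jf(F):F(x)=a\}=\Phi_\infty(a)$ for every $x$. Thus $\Jf(F)<\infty$ forces $F\ge0$, and $F=0$ is the unique zero of $\Jf$. Looking at $x=0$, we see that $\Psi_R(\rho)=\infty$ for $\rho<0$.

\smallskip\noindent\textbf{Case 1.} $0\le\rho\le\rho_u^*$. If $u\ge0$, then $\rho=0$, and $F=b=0$ gives $\Psi_R(0)=0$. Suppose that $u<0$, and let $w=\sqrt{2\rho}\le|u|\le R$. Define $b_*$ by $b_*(0)=0$ and $\dot b_*(x)=-(|u|-x\vee w)_+$. The function $b_*(x)-ux-x^2/2$ has maximum $\rho$, attained on $[w,|u|]$. So the pair $(0,b_*)$ is admissible, and it costs
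\[
\tfrac12w(|u|-w)^2+\tfrac16(|u|-w)^3=\Phi_u(\rho).
\]
Any admissible pair $(F,b)$ of finite cost has $F\ge0$, and therefore $b\le b_*$ on $[w,|u|]$. Integrating by parts,
\[
\frac12\int\dot b^2-\frac12\int\dot b_*^2\ge\int\dot b_*(\dot b-\dot b_*)=\int_w^{|u|}(b_*-b)\ge0 .
\]

\smallskip\noindent\textbf{Case 2.} $\rho>\rho_u^*$. Put $p=\Phi_u'(\rho)>0$. If $(F,b)$ is admissible and the maximum is attained at $x$, then its cost is at least
\[
\Big(pF(x)-\frac{p^3}{24}\Big)+\Big(pb(x)-\frac{p^2x}2\Big)
=p\rho-\frac{p^3}{24}-p\Big(\Big(\frac p2-u\Big)x-\frac{x^2}2\Big)\ge p\rho-\Lambda_u(p)=\Phi_u(\rho).
\]
Conversely, let $x_*=(\frac p2-u)_+\le R$ and $b(x)=p(x\wedge x_*)$, and let $F$ minimize $\Jf$ subject to $F(x_*)=p^2/8$. This pair costs $\Phi_u(\rho)$, and its value at $x_*$ is $\Lambda_u'(p)=\rho$. Its maximum cannot exceed $\rho$, by the bound just proved and the strict monotonicity of $\Phi_u$ on $[\rho_u^*,\infty)$. So the pair is admissible.
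\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $I=[s,t]\in\cP$, $\delta=|I|$ and $\ba=(s,y;t,x)\in\cA_I$. Write $g=g_{N\delta}(N(x-y))$. Let $\ZZ^\circ_\ba$ be the restriction of $\ZZ(N\ba)$ to paths that stay within $Nr$ of the chord of $N\ba$. These paths keep away from the wall, so $\ZZ^\circ_\ba$ is also the corresponding restriction of $\Zf(N\ba)$.

The bridge leaves this tube with probability at most $2e^{-2Nr^2/\delta}$. Also $g_{N\delta}(N(x+y))=ge^{-2Nxy/\delta}$, with $xy\ge9r^2$. By \eqref{eq:FK}, \eqref{eq:LT} and the Cauchy--Schwarz inequality,
\[
\E[\ZZ(N\ba)-\ZZ_\ba^\circ]+\E[\Zf(N\ba)-\ZZ_\ba^\circ]\le g\,e^{CN-Nr^2/\delta}.
\]
By Proposition \ref{prop:tight}(a), both $\ZZ(N\ba)$ and $\Zf(N\ba)$ exceed $ge^{-(M+C)N}$ outside an $M$-negligible event. Take $\delta$ small in terms of $M$ and $r$. Markov's inequality then shows that both lie in $[\ZZ^\circ_\ba,2\ZZ_\ba^\circ]$ outside an $M$-negligible event. Thus
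\begin{equation}\label{eq:loc1}
h_N(\ba)\approx_M\frac1N\log\ZZ^\circ_\ba+\frac\delta{24}\approx_M\hf_N(\ba).
\end{equation}

Next, let $\ZZ_I=\int_0^\infty\ZZ(Ns,0;Nt,x)\,dx$, and let $\ZZ_I^\circ$ be its restriction to paths with $\sup|X|\le Nr$. In the same way, $\E[\ZZ_I-\ZZ_I^\circ]\le e^{CN-Nr^2/(4\delta)}$. By Lemma \ref{lem:p2l}, the event $\{\ZZ_I<e^{-N}\}$ is $M$-negligible. So $\{\ZZ_I>2\ZZ_I^\circ\}$ is $M$-negligible when $\delta$ is small. Moreover,
\[
\ZZ_I^\circ\le\int_0^{Nr}\ZZ(Ns,0;Nt,x)\,dx\le\ZZ_I .
\]
Exponential tightness lets us replace the middle integral by the maximum of its integrand on the logarithmic scale. Hence
\begin{equation}\label{eq:loc2}
L_I(h_N)\approx_M\frac1N\log\ZZ_I^\circ+\frac\delta{24}\approx_M\frac1N\log\ZZ_I+\frac\delta{24}\overset{\mathrm{law}}=\delta\,Y_{N\delta}.
\end{equation}

The variables $\ZZ^\circ_\ba$ and $\ZZ_I^\circ$ use the noise in regions with disjoint interiors, so they are independent. By \eqref{eq:loc1} and \eqref{eq:loc2}, $\Theta(h_N)$ is therefore linked, as in \eqref{eq:equiv}, to a vector of independent copies of the variables $\delta Y_{N\delta}$ and $(\hf_N-d)(\ba)$. That vector satisfies the LDP with rate $\Sigma$, by Lemma \ref{lem:p2l} and Theorem \ref{thm:full}. Since $\Theta$ is continuous, the contraction principle and \eqref{eq:equiv} finish the proof.
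\end{proof}

\section{Recovering the potential: Proof of Proposition \ref{prop:upper}}\label{sec:upper}
Fix $M>0$, and put
\[
\omega(\delta)=\inf_{k\ge2}\Big(\frac Mk+C_k\delta\Big),\qquad\eta(\delta)=\sqrt{2\delta\,\omega(\delta)},
\]
with $C_k>0$ from Proposition \ref{prop:tight}(a). Both functions are nondecreasing and tend to $0$ as $\delta\downarrow0$. In this section, $e$ is any function with $\JJ(e)<M$.

\begin{lemma}\label{lem:metric}
\begin{enumerate}[leftmargin=22pt,label=(\alph*)]
\item For $s<\tau<t$, we have $e(s,y;t,x)=\max_{z\ge0}\{e(s,y;\tau,z)+e(\tau,z;t,x)\}$.
\item We have $e\ge d$.
\item If the time intervals of $\ba_1,\dots,\ba_n$ have disjoint interiors and total length $\delta$, then $\sum_j(e-d)(\ba_j)\le\omega(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every neighborhood of $e$ contains $h_N$ with probability at least $e^{-N(\JJ(e)+o(1))}$. Hence there are realizations $h_N\to e$ that satisfy \eqref{eq:apriori} with $\eps=1$, as well as the Chapman--Kolmogorov identity at the given points. Laplace's method gives (a), since \eqref{eq:apriori} controls large $z$.

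(b) By continuity we may assume $x,y>0$. Cut the chord of $\ba$ into short pieces. They are the chords of an $r$-scheme of small mesh, with $r=(x\wedge y)/3$. Proposition \ref{prop:local} gives $\Sigma(\Theta(e))<\infty$, so $e\ge d$ on each piece. Now add these inequalities, using (a).

(c) By independence and Proposition \ref{prop:tight}(a), $\E\exp\big(kN\sum_j(h_N-d)(\ba_j)\big)\le e^{kC_kN\delta}$ for large $N$. Markov's inequality gives $k\sum_j(e-d)(\ba_j)-kC_k\delta\le\JJ(e)<M$.
\end{proof}

For a path $\gamma$ and an interval $I=[s,t]$ in its domain, write $e_\gamma(I)=e(s,\gamma(s);t,\gamma(t))$. Define $d_\gamma(I)$ in the same way, and set
\[
m_\gamma(I)=e_\gamma(I)-d_\gamma(I),\qquad D_\gamma(I)=\frac12\int_I\dot\gamma^2 .
\]

\begin{lemma}\label{lem:density}
Each path $\gamma$ has an integrable density $\rho_\gamma\ge0$ with the following properties.
\begin{enumerate}[leftmargin=22pt,label=(\roman*)]
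\item $\sum_{I\in\cP}|m_\gamma(I)-\int_I\rho_\gamma|\to0$ as the mesh of a partition $\cP$ of the domain of $\gamma$ tends to $0$.
\item For any two paths, $\rho_\gamma=\rho_\pi$ almost everywhere on $\{\gamma=\pi\}$.
\item We have $e(\ba)=\max_\gamma\int_s^t(\rho_\gamma-\frac12\dot\gamma^2)$, the maximum being over paths from $(s,y)$ to $(t,x)$. Every maximizer stays within $\eta(t-s)$ of the chord.
\item The maximum of $e(s,0;t,\cdot)$ on $\Rp$ is attained, and the corresponding maximizers in (iii) stay in $[0,\eta(t-s)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda(I)$ be the infimum of $\sum_je_\gamma(I_j)$ over partitions of $I$. By Lemma \ref{lem:metric}(a), refining a partition does not increase the sum, so $\lambda$ is additive. By Lemma \ref{lem:metric}(b), $\mu(I):=\lambda(I)+D_\gamma(I)$ is nonnegative. We have
\[
m_\gamma(I)-\mu(I)=\big(e_\gamma(I)-\lambda(I)\big)-\big(d_\gamma(I)+D_\gamma(I)\big),
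\]
and both brackets are nonnegative. The sum over $\cP$ of the second bracket tends to $0$, because the averages of $\dot\gamma$ converge in $L^2$.

For the first bracket, fix a partition $\cP_0$ with $n$ points that nearly attains the infimum on the whole domain. Adding these points to $\cP$ splits at most $n$ intervals. For such an interval we have $e_\gamma(I)\le\omega(|I|)$, while its pieces contribute at least $-D_\gamma(I)$. Therefore $\limsup\sum_{\cP}e_\gamma\le\sum_{\cP_0}e_\gamma$. This proves that $\sum_{\cP}|m_\gamma(I)-\mu(I)|\to0$.

Lemma \ref{lem:metric}(c) now gives $\sum_j\mu(I_j)\le\omega(\sum_j|I_j|)$ for nonoverlapping intervals. So $\mu$ is absolutely continuous, and we let $\rho_\gamma$ be its density.

(ii) Let $F\subset\{\gamma=\pi\}$ be compact. Let $F_n$ be the union over $j$ of the convex hulls of $F\cap[\frac jn,\frac{j+1}n]$. These intervals have their endpoints in $F$, so $m_\gamma=m_\pi$ on each nondegenerate one. By (i), $\int_{F_n}(\rho_\gamma-\rho_\pi)\to0$. The set $F_n$ contains $F$ and lies in its $\frac1n$-neighborhood. Hence $\int_F(\rho_\gamma-\rho_\pi)=0$ for every such $F$.

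(iii) Every path satisfies $e(\ba)\ge\lambda([s,t])=\int_s^t(\rho_\gamma-\frac12\dot\gamma^2)$. Using Lemma \ref{lem:metric}(a) repeatedly, choose positions at the dyadic times of $[s,t]$ so that the values of $e$ along each dyadic partition add up to $e(\ba)$. By Lemma \ref{lem:metric}(c), the polygons through these points have energy at most $\omega(t-s)-e(\ba)$. They are thus bounded in $H^1$, and they converge uniformly to a path through all the chosen points. By (i), this path attains equality.

Let $\gamma$ be any maximizer, and let $v$ be the slope of the chord. Since $e\ge d$,
\[
\frac12\int_s^t(\dot\gamma-v)^2=D_\gamma([s,t])+d(\ba)\le\int_s^t\rho_\gamma\le\omega(t-s).
\]
The Cauchy--Schwarz inequality gives the bound on the distance to the chord.

(iv) The maximum is attained because $e\le d+\omega(1)$. It is at least $e(s,0;t,0)\ge0$. So a corresponding maximizer has $D_\gamma([s,t])\le\omega(t-s)$, and we conclude as in (iii).
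\end{proof}

A \emph{network} is a finite set $\Gamma$ of strictly positive paths with pairwise disjoint graphs. If a partition of $[0,1]$ contains the end times of these paths, then the chords of the paths over its intervals form an $r$-scheme. Here $r>0$ can be chosen to depend only on $\Gamma$.

For a path $\pi$, let $O(\pi,\Gamma)$ be the set of times at which $\pi$ is neither at $0$ nor on a path of $\Gamma$. This set is relatively open, so it can be exhausted in measure by finite unions of disjoint compact intervals. Adding to $\Gamma$ the restrictions of $\pi$ to such intervals gives another network.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Choose $M>\JJ(e)$. For a network $\Gamma$ and every fine enough partition $\cP$ as above, Proposition \ref{prop:local} gives
\begin{equation}\label{eq:riemann}
\sum_{I\in\cP}|I|\,\Phi_u\Big(\frac{L_I(e)}{|I|}\Big)+\sum_{\gamma\in\Gamma}\ \sum_{I\in\cP,\ I\subset\operatorname{dom}\gamma}|I|\,\Phi_\infty\Big(\frac{m_\gamma(I)}{|I|}\Big)\le\JJ(e).
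\end{equation}

\smallskip\noindent\emph{Step 1: the bulk.}
By Lemma \ref{lem:density}(i), the step function with values $m_\gamma(I)/|I|$ converges to $\rho_\gamma$ in $L^1$. Dropping the first sum in \eqref{eq:riemann} and using Fatou's lemma, we get
\[
c(\Gamma):=\sum_{\gamma\in\Gamma}\int\Phi_\infty(\rho_\gamma)\le\JJ(e).
\]
Let $c^*=\sup_\Gamma c(\Gamma)<\infty$. Given two networks $\Gamma$ and $\Gamma'$, we can add pieces of $\Gamma'$ to $\Gamma$ so that the value of $c$ approaches
\[
c(\Gamma)+\sum_{\pi\in\Gamma'}\int_{O(\pi,\Gamma)}\Phi_\infty(\rho_\pi).
\]
By Lemma \ref{lem:density}(ii), this is at least $c(\Gamma')$. Hence there are networks $\Gamma_1\subset\Gamma_2\subset\cdots$ with $c(\Gamma_n)\uparrow c^*$.

Define $V(t,\gamma(t))=\rho_\gamma(t)$ when $\gamma$ is the zero path on $[0,1]$ or belongs to some $\Gamma_n$. Put $V=0$ elsewhere. The bulk cost of $V$ is $c^*$. For any path $\pi$, the definition of $c^*$ gives
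\[
\int_{O(\pi,\Gamma_n)}\Phi_\infty(\rho_\pi)\le c^*-c(\Gamma_n)\to0 .
\]
So $\rho_\pi=0$ almost everywhere on $\bigcap_nO(\pi,\Gamma_n)$. Together with Lemma \ref{lem:density}(ii), this shows that $\rho_\pi=V(\cdot,\pi)$ almost everywhere. By Lemma \ref{lem:density}(iii), $e=e_V$, and the maximizers in that lemma are the geodesics.

\smallskip\noindent\emph{Step 2: the wall.}
Let $\cP$ have mesh $\delta$, with $\eta(\delta)\le r$. Lemma \ref{lem:density}(iv) gives
\[
\int_IV(t,0)\,dt\le L_I(e)\le\int_I\ \sup_{0\le x\le\eta(\delta)}V(t,x)\,dt .
\]
The bulk cost is finite and $V(\cdot,0)$ is integrable, so Lemma \ref{lem:pot}(a) applies. It shows that the step function with values $L_I(e)/|I|$ converges to $V(\cdot,0)$ in $L^1$. We now apply Fatou's lemma to both sums in \eqref{eq:riemann}, with $\Gamma=\Gamma_n$, and obtain
\[
\int_0^1\Phi_u(V(t,0))\,dt+c(\Gamma_n)\le\JJ(e).
\]
Letting $n\to\infty$ gives $\cS(V)\le\JJ(e)$.
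\end{proof}

\section{Realizing a potential: Proof of Proposition \ref{prop:lower}}\label{sec:lower}
We first show that the cheapest way to produce a given growth rate at the wall is unique.

\begin{lemma}\label{lem:wall}
Let $V$ be a potential, and let $\gamma$ be a path on an interval $I$ that starts at $0$. Suppose that
\[
\int_I\Big(V(t,\gamma)-\frac12\dot\gamma^2\Big)dt=|I|\rho\ge\int_IV(t,0)\,dt .
\]
Then
\[
\int_I\Big(\Phi_u(V(t,0))+\one_{\{\gamma>0\}}\Phi_\infty(V(t,\gamma))\Big)dt\ge|I|\,\Phi_u(\rho).
\]
Equality implies that $V(\cdot,0)=\rho$ almost everywhere on $I$.
\end{lemma}

\begin{proof}
Suppose that $\rho\le\rho^*_u$. The function $\Phi_u$ is strictly convex, and it decreases strictly on $[0,\rho_u^*]$. Both claims follow from Jensen's inequality applied to the first term alone.

Suppose that $\rho>\rho_u^*$. The integrand is at least $\Phi_u^+(V(t,\gamma))$, so the integral is at least $|I|\,\Phi^+_u(\rho+D_\gamma(I)/|I|)$. This proves the inequality. Equality forces $D_\gamma(I)=0$, so $\gamma\equiv0$. Strict convexity then gives $V(\cdot,0)=\rho$.
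\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
\emph{Step 1: simple potentials.}
Call $V$ \emph{simple} if there is an $r$-scheme with the following property. During each $I\in\cP$, the function $V$ equals a constant $\rho_I$ on the wall and a constant $\rho_\ba$ on the chord of each $\ba\in\cA_I$, and it vanishes elsewhere. Values at the partition times play no role.

Let $V$ be simple and take $M>\cS(V)$. Subdividing the scheme does not change $r$. We may therefore assume that its mesh $\delta$ is at most $\delta_0(M,r)$ and that $\eta(\delta)\le r$. Let $v_I=|I|\rho_I$ and $v_\ba=|I|\rho_\ba$, so that $\Sigma(\bv)=\cS(V)$. Since $\JJ$ is good, Proposition \ref{prop:local} provides an $e$ with
\[
\Theta(e)=\bv,\qquad\JJ(e)=\cS(V).
\]
By Section \ref{sec:upper}, $e=e_{V'}$ for a potential with $\cS(V')\le\cS(V)$. We claim that $V'(t,\cdot)=V(t,\cdot)$ for almost every $t$.

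Fix $I=[s,t]\in\cP$. Choose a geodesic $\gamma_\ba$ for each $\ba\in\cA_I$, and a geodesic $\gamma_I$ from $(s,0)$ to a maximum point of $e(s,0;t,\cdot)$. By Lemma \ref{lem:density}(iii) and (iv), these paths are disjoint, the $\gamma_\ba$ avoid the wall, and $\gamma_I$ realizes $L_I(e)=|I|\rho_I$. We have
\[
\int_IV'(\tau,\gamma_\ba)\,d\tau=|I|\rho_\ba+\big(D_{\gamma_\ba}(I)+d(\ba)\big)\ge|I|\rho_\ba .
\]
By Jensen's inequality, the cost of $V'$ along $\gamma_\ba$ is at least $|I|\Phi_\infty(\rho_\ba)$. Equality holds only if $\gamma_\ba$ is the chord and $V'=\rho_\ba$ almost everywhere on it. By Lemma \ref{lem:wall}, the cost of $V'$ during $I$ on the wall and on $\gamma_I$ is at least $|I|\Phi_u(\rho_I)$.

These are disjoint parts of $\cS(V')$, and their lower bounds add up to $\cS(V)$. So all the bounds are equalities, and $V'=V$ almost everywhere on the wall and on the chords. This uses up the whole cost, so $V'(t,\cdot)$ vanishes elsewhere for almost every $t$. The claim follows. Hence $e=e_V$ and $\JJ(e_V)=\cS(V)$.

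\smallskip\noindent\emph{Step 2: potentials carried by the wall and a network.}
Let the network be $\{\gamma_1,\dots,\gamma_m\}$, with separation at least $3r$. Put $\gamma_0\equiv0$ and $\rho_i=V(\cdot,\gamma_i)$. Take partitions $\cP_n$ that contain all the end times and whose mesh tends to $0$. Let $\gamma_{i,n}$ be the polygonal interpolation of $\gamma_i$, and let $\rho_{i,n}$ be the step function formed by the averages of $\rho_i$. Then $\gamma_{i,n}\to\gamma_i$ in $H^1$ and $\rho_{i,n}\to\rho_i$ in $L^1$.

These data define simple potentials $V_n$, and $\cS(V_n)\le\cS(V)$ by Jensen's inequality. By Step 1, the functions $e_{V_n}$ lie in the compact set $\{\JJ\le\cS(V)\}$. Along a subsequence they converge in $C(\Delta)$ to some $e$ in that set. It remains to show that $e=e_V$.

Fix $\ba$, and let $\pi_n$ be geodesics for $e_{V_n}(\ba)$. Their energies are bounded, so a subsequence converges uniformly to a path $\pi$. The energy is lower semicontinuous, and $\limsup_n\one_{\{\pi_n=\gamma_{i,n}\}}\le\one_{\{\pi=\gamma_i\}}$ pointwise. Hence $e(\ba)\le e_V(\ba)$.

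Conversely, let $\pi$ be any path with endpoints $\ba$. With $\chi(z)=(1-|z|/r)_+$, put
\[
\pi_n=\pi+\sum_{i=1}^m\chi(\pi-\gamma_i)\,(\gamma_{i,n}-\gamma_i).
\]
The $i$-th term vanishes at the end times of $\gamma_i$, and we extend it by zero beyond them. Then $\pi_n\to\pi$ in $H^1$, and $\pi_n\ge0$ for large $n$. For $0\le i\le m$, we have $\pi_n=\gamma_{i,n}$ wherever $\pi=\gamma_i$. The endpoints $\ba_n$ of $\pi_n$ tend to $\ba$, so
\[
e(\ba)=\lim_ne_{V_n}(\ba_n)\ge\int\Big(V(\tau,\pi)-\frac12\dot\pi^2\Big)d\tau .
\]
Thus $e=e_V$.

\smallskip\noindent\emph{Step 3: general potentials.}
Go through the paths that carry $V$ one at a time, adding pieces of each to a network as in Section \ref{sec:upper}. In this way we find networks $\Gamma_n$ that carry all but $1/n$ of the bulk cost. Let $V_n$ be the restriction of $V$ to the wall and $\Gamma_n$. By H\"older's inequality,
\[
0\le e_V-e_{V_n}\le\int_0^1\sup_x\,(V-V_n)(t,x)\,dt\le Cn^{-2/3}.
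\]
So $e_V$ is continuous. By Step 2 and lower semicontinuity, $\JJ(e_V)\le\liminf\cS(V_n)\le\cS(V)$.
\end{proof}

\section{Proof of Theorems \ref{thm:explicit} and \ref{thm:data}}\label{sec:app}
By Propositions \ref{prop:upper} and \ref{prop:lower} and Lemma \ref{lem:pot}(b), geodesics exist for every potential.

Let $p_j>0$ and $\ba_j=(0,y_j;1,x_j)$. Insert \eqref{eq:eV} in \eqref{eq:Varadhan}, and fix paths $\gamma_j$ with these endpoints. Let $m(t,x)=\sum_{j:\gamma_j(t)=x}p_j$. We can optimize over $V$ pointwise, and the optimum is $V(t,0)=\Lambda_u'(m(t,0))$ and $V(t,x)=\Lambda'_\infty(m(t,x))$ for $x>0$. So the right side of \eqref{eq:Varadhan} equals
\begin{equation}\label{eq:particles}
\sup_{\gamma_1,\dots,\gamma_n}\int_0^1\Big(\Lambda_u(m(t,0))+\sum_{x>0}\frac{m(t,x)^3}{24}-\sum_j\frac{p_j}2\dot\gamma_j(t)^2\Big)dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(i)]
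Here all $y_j=0$. Put $P_j=p_1+\dots+p_j$ and $\kappa_j=c_j-(P_j-\frac{p_j}2-u)$. The constraints on $c$ say that $0\le\kappa_1\le\dots\le\kappa_n$. For an interval of indices $G$, write $m_G=\sum_{j\in G}p_j$, and let $\bar c_G$ and $\bar x_G$ be the $p$-weighted means over $G$. For admissible $c$ and any $v\in\R$,
\begin{equation}\label{eq:cluster}
\sum_{j\in G}\Big(\frac{p_j^3}{24}+\frac{p_j}2(c_j-v)^2\Big)\ge\frac{m_G^3}{24}+\frac{m_G}2(\bar c_G-v)^2,
\end{equation}
with equality if $\kappa$ is constant on $G$. To see this, put $z(a)=a-u+\kappa_j$ for $a\in(P_{j-1},P_j]$. The left side is $\frac12\int(z-v)^2$ over an interval of length $m_G$. The variance of $z$ on that interval is at least $m_G^2/12$, because $z(a)-a$ is nondecreasing.

\smallskip\noindent\emph{Upper bound.}
Replace two geodesics from the origin by their pointwise minimum and maximum. This preserves the pair of endpoints and the sum of the integrals in \eqref{eq:eV}, so both new paths are geodesics. We may therefore restrict \eqref{eq:particles} to $\gamma_1\le\dots\le\gamma_n$.

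At a given time, call a maximal set of indices at a common position a \emph{cluster}. It is an interval of indices. For almost every $t$, the paths of a cluster have a common velocity $v$, and $v=0$ at the wall. A cluster $G$ at the wall contains the index $1$, so $\bar c_G\ge m_G/2-u$. For that cluster, the right side of \eqref{eq:cluster} is at least $\Lambda_u(m_G)$. Summing \eqref{eq:cluster} over the clusters, we find that the integrand of \eqref{eq:particles} is at most
\begin{equation}\label{eq:calib}
\sum_j\Big(\frac{p_j^3}{24}+\frac{p_jc_j^2}2-p_jc_j\dot\gamma_j(t)\Big).
\end{equation}
Integrating over $t$ gives the upper bound, for every admissible $c$.

\smallskip\noindent\emph{Lower bound.}
Let $c$ be the minimizer. A \emph{block} is a maximal interval of indices on which $\kappa$ is constant. We may raise $\kappa$ slightly on a final segment $G$ of any block, so minimality gives $\bar c_G\ge\bar x_G$. If $\kappa>0$ on the block, we may also lower $\kappa$ on an initial segment $G$, which gives $\bar c_G\le\bar x_G$.

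Run time backward, with $\tau=1-t$. Start particle $j$ at $x_j$, with mass $p_j$ and velocity $-c_j$. Particles of the same block merge when they meet, and momentum is conserved. In the block with $\kappa=0$, if there is one, a cluster $G$ that is at $0$ and has $\bar c_G\ge0$ is stopped there for good. Any cluster that has not been stopped is at $\bar x_G-\tau\bar c_G$.

Let $\mathcal B$ be a block. Its rightmost cluster is a final segment, so it stays at or below $(1-\tau)\max_{\mathcal B}x_j$. If $\kappa>0$ on $\mathcal B$, its leftmost cluster stays at or above $(1-\tau)\min_{\mathcal B}x_j$. If $\kappa=0$ on $\mathcal B$, the stopping rule keeps all positions nonnegative. So the particles stay in $\Rp$, different blocks do not meet before $\tau=1$, and every particle is at $0$ when $\tau=1$.

Use these trajectories in \eqref{eq:particles}. Each cluster lies in a block, so \eqref{eq:cluster} is an equality. A free cluster has forward velocity $\bar c_G$. The right side of \eqref{eq:cluster} is then $m_G^3/24$, which is also a lower bound for $\Lambda_u(m_G)$. The stopped particles form a cluster with $v=0$ and $\bar c_G=m_G/2-u\ge0$, and for it the right side is exactly $\Lambda_u(m_G)$. Thus the integrand of \eqref{eq:particles} is at least \eqref{eq:calib}.
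\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(ii)]
For a path $\gamma$ from $(0,y)$ to $(1,x)$ that spends a time $\theta$ at the wall, let
\[
R_\gamma(p)=\theta\Lambda_u(p)+(1-\theta)\Lambda_\infty(p)-\frac p2\int_0^1\dot\gamma^2 .
\]
By \eqref{eq:particles}, the Lyapunov exponent is $\sup_\gamma R_\gamma(p)$. If $\gamma$ avoids the wall, then
\[
R_\gamma(p)\le R_1(p):=\Lambda_\infty(p)-\tfrac p2(x-y)^2,
\]
with equality for the chord when $xy>0$. If $\gamma$ touches the wall, then $(1-\theta)\int\dot\gamma^2\ge\sigma^2$. Hence
\[
R_\gamma(p)\le\frac{p^3}{24}+\frac p2\sup_{0\le\theta<1}\Big(\theta\Big(\frac p2-u\Big)_+^2-\frac{\sigma^2}{1-\theta}\Big)=\Lambda_{u+\sigma}(p)-\frac{p\sigma^2}2=:R_2(p).
\]
Equality holds for the path that goes to the wall at speed $\max(\sigma,\frac p2-u)$, waits there, and leaves at the same speed. When $xy=0$ we have $R_1\le R_2$. This proves the formula for $\Lambda(p;y,x)$.

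The two terms on the right of \eqref{eq:tail} are $R_i^*(a)=\sup_{p>0}(pa-R_i(p))$, for $i=1,2$. Suppose that $e_V(0,y;1,x)\ge a$, and let $\gamma$ be a geodesic. By Legendre duality, $\cS(V)\ge pa-R_\gamma(p)$ for all $p>0$. So $\cS(V)\ge R_1^*(a)$ if $\gamma$ avoids the wall, and $\cS(V)\ge R_2^*(a)$ if it touches the wall.

Conversely, fix $i\in\{1,2\}$. If $xy=0$, only $i=2$ is needed. For $p>0$, let $\gamma$ be the extremal path above. The function $R_\gamma$ touches $R_i$ from below at $p$, so $R_\gamma'(p)=R_i'(p)$. Along $\gamma$, put $V=\Lambda'_u(p)$ on the wall and $V=\Lambda_\infty'(p)$ off the wall. Put $V=\rho_u^*$ on the rest of the wall, and $V=0$ elsewhere. Then
\[
e_V(0,y;1,x)\ge R_\gamma'(p)=R_i'(p),\qquad\cS(V)=pR_\gamma'(p)-R_\gamma(p)=R_i^*(R_i'(p)).
\]
Choose $p$ with $R'_i(p)=a$, or let $p\downarrow0$ if $a\le R_i'(0+)$. We conclude that
\[
\inf\{\II(e):e(0,y;1,x)\ge a\}=R_1^*(a)\wedge R_2^*(a).
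\]
This is continuous in $a$, so Theorem \ref{thm:main} gives \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(iii)]
Suppose that $e_V(0,0;1,0)=\rho$, and apply Lemma \ref{lem:wall} to a geodesic. It gives $\cS(V)\ge\Phi_u(\rho)$, with equality only if $V(t,\cdot)=\rho\one_{\{x=0\}}$ for almost every $t$. For $\rho\ge0$, that potential does have value $\rho$ and cost $\Phi_u(\rho)$. The contraction principle and \eqref{eq:Varadhan} give the first two claims.

Each conditioning event has probability $e^{-N(\Phi_u(\rho)+o(1))}$. On the corresponding closed subset of $C(\Delta)$, the good rate function $\II$ has a unique minimizer. The LDP upper bound therefore gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
By independence, $(f_N,h_N)$ satisfies the LDP with rate $\II_0+\II$. It is exponentially tight along sequences. Consider the continuous maps
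\[
\mathcal T_R(f,e)(t,x)=\max_{0\le y\le R}\big(f(y)+e(0,y;t,x)\big).
\]
Fix $M$ and a compact set of points $(t,x)$. Outside an $M$-negligible event, \eqref{eq:apriori} holds, $(f_N,h_N)$ lies in a compact set, and $f_N(y)\le C+y^2/4$ by \eqref{eq:growth}. Since $t\le1$, the region $y>R$ then contributes less than half of
\[
e^{NH_N(t,x)}=N\int_0^\infty e^{N(f_N(y)+h_N(0,y;t,x))}dy,
\]
provided that $R$ and $N$ are large. So $H_N\approx_M\mathcal T_R(f_N,h_N)$ in the uniform norm on our compact set.

On a level set of $\II_0+\II$, we likewise have $f(y)\le C+y^2/4$, $f(0)\ge-C$ and $0\le e-d\le C$. For large $R$, therefore, $\mathcal T_R(f,e)$ equals the supremum over all $y\geq 0$ on our compact set. The LDP now follows from the extended contraction principle \cite[Theorem 4.2.23]{DZ98}.

By Minkowski's inequality and Proposition \ref{prop:tight}(a),
\[
\|e^{NH_N(1,x)}\|_k\le\|e^{N\bar f_N}\|_k\,N\int_0^\infty e^{N(C_k+y^2/4-(x-y)^2/2)}dy .
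\]
So Varadhan's lemma applies. We optimize over $V$ first, using Theorem \ref{thm:explicit}(ii), and obtain the stated exponent.
\end{proof}

\appendix
\section{Basic facts about potentials}
\begin{lemma}\label{lem:pot}
Let $V\ge0$ be a Borel function that vanishes outside the graphs of countably many paths. Assume that its bulk cost is finite and that $V(\cdot,0)\in L^1$, as is the case for every potential.
\begin{enumerate}[leftmargin=22pt,label=(\alph*)]
\item Let $V^\eta(t,x)=\sup_{z\geq 0,\,|z-x|\le\eta}V(t,z)$. For every path $\gamma$, $V^\eta(\cdot,\gamma)\to V(\cdot,\gamma)$ in $L^1$ as $\eta\downarrow0$.
\item If $V$ and $V'$ are potentials with $e_V=e_{V'}$, then $V(t,\cdot)=V'(t,\cdot)$ for almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $V_{\max}(t)=\sup_xV(t,x)$ is at most $V(t,0)+(\sum_{x>0}V(t,x)^{3/2})^{2/3}$, so it is integrable. For almost every $t$ this sum is finite. For such $t$, only finitely many values $V(t,x)$ exceed any given positive number, so $V^\eta(t,x)\downarrow V(t,x)$ for all $x$. Now use dominated convergence.

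(b) A path that does at least as well as the chord in \eqref{eq:eV} stays within $(2(t-s)\|V_{\max}\|_{L^1})^{1/2}$ of the chord. Fix a path $\gamma$ and $\eta>0$. Let $\ba_1,\ba_2,\dots$ be the endpoints of its pieces over a fine enough partition. Then
\[
\int\Big(V(t,\gamma)-\frac12\dot\gamma^2\Big)dt\le\sum_je_V(\ba_j)\le\int V^\eta(t,\gamma)\,dt+\sum_jd(\ba_j).
\]
Let the mesh tend to $0$, and then let $\eta\downarrow0$. By (a), the middle sum converges to the left side. So $e_V$ determines $\int V(t,\gamma)dt$ for every path $\gamma$. Apply this to all subpaths of the countably many paths that carry $V$ or $V'$.
\end{proof}

\section{Estimates of the Green's function}\label{sec:moments}
\begin{proof}[Proof of Lemma \ref{lem:moments}]
We treat $W$. For $W^{\mathrm f}$, set $A=0$ and omit $\ell(X+X')$. Recall that $T\ge1$.

\smallskip\noindent\emph{Step 1: positive moments.}
The $n$-th chaos of $W_\beta$ is $\beta^n$ times that of $W$. With $\beta=\sqrt{k-1}$, Gaussian hypercontractivity gives
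\begin{equation}\label{eq:hyper}
\|W(\ba)\|_k\le\|W_\beta(\ba)\|_2,\qquad\|W(\ba)-W(\ba')\|_k\le\|W_\beta(\ba)-W_\beta(\ba')\|_2 .
\end{equation}
By \eqref{eq:cov} and \eqref{eq:LT}, $\|W(\ba)\|_k\le e^{C_kT}$.

\smallskip\noindent\emph{Step 2: negative moments.}
We use Talagrand's concentration argument, which was applied to the SHE in \cite{MF14}. Write $W^\eps=W_1^\eps(\ba)$. Let $\langle\cdot\rangle$ denote the average over independent samples of the Gibbs measure whose partition function is $W^\eps$. Uniformly in $\eps$,
\[
\E[W^\eps]=\bE[e^{-A\ell}]\ge e^{-CT},\qquad
\E[(W^\eps)^2]\le\E\big[(W^\eps)^2\langle e^{q_\eps}\rangle\big]=\bE\big[e^{-A\ell(X)-A\ell(X')+2q_\eps}\big]\le e^{CT}.
\]
By the Paley--Zygmund inequality, $W^\eps\ge\frac12\E[W^\eps]$ with probability at least $e^{-C_1T}$. By Markov's inequality, there is $C_2$ such that $(W^\eps)^2\langle e^{q_\eps}\rangle>e^{C_2T}$ has at most half that probability. Since $\langle q_\eps\rangle\le\log\langle e^{q_\eps}\rangle$, the event
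\[
E=\{\log W^\eps\ge-CT,\ \langle q_\eps\rangle\le CT\}
\]
has probability at least $e^{-CT}$ for a suitable $C$.

Note that $\|\langle\varphi_X\rangle\|^2=\langle q_\eps\rangle$. For $\xi\in E$ and $\phi\in L^2$, Jensen's inequality therefore gives
\[
\log W^\eps(\xi+\phi)\ge\log W^\eps(\xi)+(\phi,\langle\varphi_X\rangle)_{L^2}\ge-CT-\|\phi\|\sqrt{CT}.
\]
By the Gaussian isoperimetric inequality, the noise lies within $L^2$-distance $C\sqrt T+z$ of $E$ with probability at least $1-e^{-z^2/2}$. Hence $\PP(\log W^\eps<-CT-Cz\sqrt T)\le e^{-z^2/2}$ for $z\ge0$. This bound passes to the limit $\eps\to0$. Integrating it gives $\|W(\ba)^{-1}\|_k\le e^{C_kT}$.

\smallskip\noindent\emph{Step 3: increments.}
Let $\ba,\ba'\in Q$ with $\eta=|\ba-\ba'|\le10^{-2}$, and let $X,X'$ be the two bridges. Put $\zeta=\sqrt\eta$ and $L=1+|x|+|y|$. The Gaussian vector $(X_{s+\zeta},X_{t-\zeta})$ has covariance matrix at least $\frac\zeta2\mathrm{Id}$. Replacing $X$ by $X'$ changes the mean by $O(L\eta)$ and the covariance by $O(\eta)$. So the two laws are within $CL\eta^{1/2}$ in total variation. By the Markov property, we can couple $X$ and $X'$ so that they agree on $[s+\zeta,t-\zeta]$ outside an event of probability at most $CL\eta^{1/2}$.

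Let $X''$ be an independent bridge with endpoints $\ba''\in\{\ba,\ba'\}$. Let $U$ and $U'$ be the exponents in \eqref{eq:cov} for the pairs $(X,X'')$ and $(X',X'')$. When the coupling succeeds, $U-U'$ involves only local times on intervals of length at most $2\zeta$. These have $L^2$ norm $O(\sqrt\zeta)$, by \eqref{eq:LT} applied conditionally on the values at the ends of the intervals. Hence
\[
\big(\bE|U-U'|^2\big)^{1/2}\le C_k\eta^{1/4}+C_k\sqrt T\,(L\eta^{1/2})^{1/4}.
\]
Using $|e^U-e^{U'}|\le|U-U'|(e^U+e^{U'})$ and \eqref{eq:LT}, we obtain
\[
\big|\E\big[(W_\beta(\ba)-W_\beta(\ba'))W_\beta(\ba'')\big]\big|\le e^{C_kT}L\,\eta^{1/8}.
\]
Together with \eqref{eq:hyper}, this gives $\|W(\ba)-W(\ba')\|_k\le e^{C_kT}L\eta^{1/16}$ for every $k$. By Step 2 and H\"older's inequality, the increments of $W^{-1}$ satisfy a bound of the same form. Kolmogorov's continuity theorem in four parameters, with $k>64$, now gives the bound on $\sup_QW^{\pm1}$. The bound for smaller $k$ follows from it.
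\end{proof}

\end{document}
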